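# Phase retrieval by linear programming with data-dependent anchors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhifallah, Thrampoulidis and Lu found the exact recovery threshold of PhaseMax when its anchor is independent of the measurements. For its iterated version, PhaseLamp, they gave a sufficient condition. We find the exact threshold of PhaseMax for spectral anchors computed from the same measurements, and the exact limit of every PhaseLamp iterate. We then show that, at large oversampling ratio α, the initial correlation ρ needed by k iterations has order exactly $\alpha^{-(2k-1)}$. This lowers the known sample complexity of PhaseLamp from $O(\rho^{-1/3}n)$ to $\rho^{-o(1)}n$.

## 1. Results

Let $\xi\in\mathbb R^n$ be a unit vector. Let $A_n\in\mathbb R^{m\times n}$ have independent standard normal entries and rows $a_i^\top$, with $m/n\to\alpha>1$. Put $y^n=|A_n\xi|$ and
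$$K_n=\{x:\ |A_nx|\le y^n\}.$$
*PhaseMax* with anchor $u$ maximizes $\langle u,x\rangle$ over $K_n$. *PhaseLamp* starts from $x_0^n$ and lets $x_{k+1}^n$ be any PhaseMax solution with anchor $x_k^n$. Limits in $n$ are in probability, and "whp" means with probability tending to one.

### Previous results

PhaseMax is due to Bahmani–Romberg [2] and Goldstein–Studer [3]. To my knowledge, the best results for this model are those of [1], for $\alpha>2$.

- For an **independent** anchor of correlation $\rho$, the threshold of PhaseMax is
$$\rho_c(\alpha)=\sqrt{1-(\pi/\alpha)\cot(\pi/\alpha)}\asymp\alpha^{-1},$$
and the limiting error is known [1, Theorems 2–3]. The complex threshold is in [4].
- For dependent anchors there is a sufficient condition [1, Proposition 1].
- PhaseLamp with an independent start succeeds if $\rho>\rho_s(\alpha)$ [1, Theorem 5]. Expanding that formula gives $\rho_s(\alpha)\asymp\alpha^{-3}$.

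Two recent papers analyze convex programs iterated on one Gaussian matrix. Celentano, Cheng, Pananjady and Verchand [5] treat smooth, strongly convex updates. Zhang and Li [6] treat linear programs for the binary perceptron, with a fresh independent objective and strictly relaxed margins in each round. Neither covers PhaseLamp, where the polytope is fixed and the objective is the previous solution.

### The anchors

Let $q,H_0,H_1,\dots$ be independent standard normals. Write
$$y=|q|,\quad \sigma=\operatorname{sign}q,\quad \langle f,g\rangle=\alpha\mathbb E[fg],\quad \operatorname{soft}(z)=\operatorname{sign}(z)(|z|-y)_+ .$$
We consider two kinds of unit anchors $x_0^n$.

**(I) Independent.** The anchor is independent of $A_n$, with $\langle x_0^n,\xi\rangle=\rho\in(0,1)$. Set $F=0$.

**(S) Spectral.** Let $F=F(y)$ be bounded and measurable, with
$$\inf F>-1,\qquad \alpha\mathbb E[F\,(y^2-1)]=1,\qquad \alpha\mathbb EF^2<1.\tag{1}$$
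Put $\mathcal T=F/(1+F)$. The anchor is the top eigenvector of $D_n=n^{-1}\sum_i\mathcal T(y^n_i)a_ia_i^\top$, with sign chosen so that $\langle x_0^n,\xi\rangle\ge0$. Define $\rho\in(0,1)$ by
$$\frac{\rho^2}{1-\rho^2}=Q:=\frac{1-\alpha\mathbb EF^2}{\alpha\mathbb E[F^2y^2]}.$$
Condition (1) describes the correlated phase of spectral methods, with the scale of $\mathcal T$ normalized, and $\rho$ is the known limiting correlation [7, 8].

In both cases put $\bar\rho=\sqrt{1-\rho^2}$ and
$$\psi_0=F\cdot(H_0+\rho q/\bar\rho),\qquad Y=\bar\rho q-\rho(H_0+\psi_0).$$
Then $\|\psi_0\|=0$ in case (I) and $\|\psi_0\|=1$ in case (S).

### New results

**Theorem 1 (threshold of PhaseMax).** In either case, let
$$\Gamma=\max_{|t|\le1}\ \min_{\tau\in\mathbb R}\ \alpha\,\mathbb E\Big(\sigma\big(\sqrt{1-t^2}\,H_1+t\psi_0+\tau Y\big)\Big)_+^2 .$$
If $\Gamma>1$, then whp $\xi$ is the unique PhaseMax solution. If $\Gamma<1$, there is $c>0$ such that whp every solution is at distance at least $c$ from $\pm\xi$.

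Case (I) gives back $\rho_c$. Case (S) is new, and its threshold is different.

**Corollary.** For $\alpha\ge2.45$ and $F(y)=\frac2\alpha(1-\sqrt2e^{-y^2/2})$, spectral PhaseMax recovers $\xi$ exactly whp.

At $\alpha=2.45$ this anchor has $\rho^2<0.55$. An independent anchor needs $\rho^2>0.61$, and [1, Proposition 1] needs $\rho^2>0.97$.

Next define a deterministic recursion, starting from $x_0=(\rho,\bar\rho)$. Given $x_k\in\mathbb R^{k+2}$ and $\psi_0,\dots,\psi_k$, maximize $\langle x_k,(s,c_0,\dots,c_k)\rangle$ over real $s,c_j$, over $r\ge0$, and over functions $\chi(q,H_0,\dots,H_{k+1})$, subject to
$$|p+\chi|\le y,\qquad \chi\perp\psi_0,\dots,\psi_k,\qquad \|\chi\|\le r,\tag{2}$$
where $p=sq+\sum_{j\le k}c_j(H_j+\psi_j)+rH_{k+1}$. Set $x_{k+1}=(s,c_0,\dots,c_k,r)$. If $r=0$, stop. Otherwise set $\psi_{k+1}=\chi/r$ and continue.

Each step is a finite-dimensional convex program. Indeed, by the minimax theorem, a suitable $\chi$ exists exactly when $\|\operatorname{soft}(p+f)\|^2-\|f\|^2\le r^2$ for all $f\in\operatorname{span}(\psi_0,\dots,\psi_k)$.

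**Theorem 2 (all iterates of PhaseLamp).** Assume (I), or assume (S) with $\alpha\mathbb P(F\ne0)>1$. Each program (2) has a unique solution. For each $k$ up to the stopping time, the Gram matrix of $\xi,x_0^n,\dots,x_k^n$ converges to that of $(1,0,\dots),x_0,\dots,x_k$, padded with zeros. The recursion stops at $x_k$ if and only if $x_k=\pm(1,0,\dots)$. If it does and $\alpha>2$, then whp $x_j^n=\pm\xi$ for all $j>k$.

Thus, for $\alpha>2$, the error of the $k$-th iterate tends to zero **if and only if** the recursion has stopped by step $k$.

**Theorem 3 (sharp order for every $k$).** Assume (I). For every $k\ge1$ there are positive constants $c_k,C_k,\alpha_k$ such that the following hold for $\alpha\ge\alpha_k$.

- If $\rho\ge C_k\alpha^{-(2k-1)}$, then $x_k^n=\pm\xi$ whp.
- If $\rho\le c_k\alpha^{-(2k-1)}$, then whp the distance from $x_k^n$ to $\pm\xi$ exceeds a positive absolute constant.

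In particular, for every $\varepsilon>0$, PhaseLamp recovers $\pm\xi$ with $O(1+1/\varepsilon)$ linear programs once $\alpha\ge C(\varepsilon)\rho^{-\varepsilon}$.

The parameters $\alpha,\rho,k$ are fixed as $n\to\infty$. Random starts, where $\rho\asymp n^{-1/2}$, are therefore not covered. The improvements concern these linear programming methods. Message passing is known to succeed from random starts at constant $\alpha$ [9].

**Method.** We replace $A_n$ by one bounded operator between Hilbert spaces and solve the linear programs there. The construction uses Bolthausen's conditioning [10] and the orthogonalization of Montanari–Wu [11]. The idea of applying Gaussian comparison after such conditioning appears in [5, 12].

## 2. A limit operator

Let $\mu$ be $\alpha$ times the law of independent standard normals $(q,\omega_0,\omega_1,\dots)$, and let $\mathcal L=L^2(\mu)$. Order the normalized Hermite products into an orthonormal basis $(\phi_t)_{t\ge1}$ of $\mathcal L$ so that $\phi_t$ depends only on $q,\omega_0,\dots,\omega_{t-1}$.

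Let $\ell^2$ have basis $e_0,e_1,\dots$. Put $\mathcal H=\mathbb R\oplus\ell^2$, write $\xi=(1,0)$, and define
$$Wv=\sum_{t\ge0}v_t\omega_t,\quad Jv=\sum_{t\ge1}v_t\phi_t,\quad G=W+J,\quad A(s,v)=sq+Gv .$$
Then $JJ^*=I$ and $\|Ax\|\ge(\sqrt\alpha-1)\|x\|$. Let $K=\{x\in\mathcal H:|Ax|\le y\}$.

By rotation, take $\xi\in\mathbb R^n$ to be the first basis vector, and write $A_n=[q^n,G_n]$. Give $\mathbb R^m$ the inner product $\langle f,g\rangle_n=n^{-1}\sum f_ig_i$, so that $A_n^*=A_n^\top/n$. In these norms, whp the singular values of $A_n$ lie between two positive constants. In particular $K_n$ is bounded whp.

**Lemma 1.** On an enlarged probability space there are vectors $e_t^n\in\mathbb R^{n-1}$, orthonormal for $t\le n/2$ and zero afterwards, and vectors $\omega_t^n\in\mathbb R^m$, with the following properties.

(a) The rows $(q_i^n,\omega^n_{0,i},\omega^n_{1,i},\dots)$ are independent with law $\mu/\alpha$. For $f\in\mathcal L$, let $f^n$ denote $f$ evaluated on these rows.

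(b) Put $\iota(s,v)=(s,\sum v_te_t^n)$. For fixed $x\in\mathcal H$ and $f\in\mathcal L$,
$$|\iota x|\to\|x\|,\qquad\|A_n\iota x-(Ax)^n\|_n\to0,\qquad |A_n^*f^n-\iota A^*f|\to0 .$$
In case (I), $\iota(\rho,\bar\rho e_0)=x_0^n$.

(c) Let $P_T$ project onto $\{\phi_1^n,\dots,\phi_T^n\}^\perp$. For fixed $T$, there is a σ-field determining $q^n$ and $(e_t^n,G_ne_t^n,\omega_t^n)_{t\le T}$, given which $G_n$ restricted to $\{e_0^n,\dots,e_T^n\}^\perp$ is a standard Gaussian map into the range of $P_T$.

*Proof.* Choose $e_0^n$ independently of $A_n$, as required by (b) in case (I). Let $g_t$ be fresh standard Gaussian vectors. At stage $t\le n/2$ do the following.

1. If $t\ge1$, reveal $G_n^*\phi_t^n$. Let $e_t^n$ be its normalized component orthogonal to $e_0^n,\dots,e_{t-1}^n$. If that component vanishes, choose any orthogonal unit vector.
2. Reveal $G_ne_t^n$, and set $\omega_t^n=P_tG_ne_t^n+(I-P_t)g_t$.

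For $t>n/2$ set $\omega_t^n=g_t$.

Every query depends only on earlier information. So the block of $G_n$ orthogonal to the queried vectors remains conditionally standard Gaussian. Hence $\omega_t^n$ is standard Gaussian and independent of the past, which gives (a). Since $G_n^*\phi_t^n\in\operatorname{span}(e_0^n,\dots,e_t^n)$, we also get (c).

By the law of large numbers, $\langle f^n,g^n\rangle_n\to\langle f,g\rangle$ for $f,g\in\mathcal L$. In particular the $\phi_t^n$ are asymptotically orthonormal, so the component normalized in step 1 has norm $1+o(1)$. Thus $\langle\phi_i^n,G_ne_t^n\rangle_n$ is $0$ for $i<t$ and $1+o(1)$ for $i=t$. With $\phi_0=0$, it follows that
$$G_ne_t^n=\omega_t^n+\phi_t^n+o(1),\qquad G_n^*\phi_t^n=e_t^n+\sum_{j<t}\langle\phi_t,\omega_j\rangle e_j^n+o(1),$$
the second for $t\ge1$. This proves (b) on basis vectors. Density and the boundedness of $A_n$ give the general case. ∎

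**Lemma 2.** (a) For every $x\in K$, $\operatorname{dist}(\iota x,K_n)\to0$.

(b) For every $u\in\mathcal H$, the value $\operatorname{val}(u)=\max_K\langle u,\cdot\rangle$ is attained. Some $\lambda\in\mathcal L$ satisfies $A^*\lambda=u$ and $\langle|\lambda|,y\rangle=\operatorname{val}(u)$.

*Proof.* We first show that whp
$$\|\lambda\|_n\le C\big(|A_n^*\lambda|+\langle|\lambda|,y^n\rangle_n\big)\quad\text{for all }\lambda\in\mathbb R^m.\tag{3}$$
The Gaussian singular value bound and a union bound give $\delta>0$ such that whp $|A_n^*\lambda|\ge\|\lambda\|_n/2$ for all $2\delta n$-sparse $\lambda$. Choose $\delta'>0$ with $\alpha\mathbb P(y\le\delta')<\delta$. Let $I$ consist of the indices with $y_i^n\le\delta'$, together with the $\lfloor\delta n\rfloor$ remaining indices where $|\lambda_i|$ is largest. Off $I$, we have $|\lambda_i|\le\langle|\lambda|,y^n\rangle_n/(\delta\delta')$. Applying the sparse bound to $\lambda1_I$ proves (3). By Lemma 1, the same inequality holds for $A$ on $\mathcal L$.

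(a) Let $x'$ be the projection of $\iota x$ onto $K_n$, and put $\Delta=|\iota x-x'|$. The optimality conditions give $\iota x-x'=A_n^*\lambda$ with $\langle|\lambda|,y^n\rangle_n=\langle\lambda,A_nx'\rangle_n\le C\Delta$. By (3), $\|\lambda\|_n\le C\Delta$. Therefore
$$\Delta^2=\langle\lambda,A_n\iota x\rangle_n-\langle|\lambda|,y^n\rangle_n\le C\Delta\,\|(|A_n\iota x|-y^n)_+\|_n .$$
The last norm tends to zero by Lemma 1.

(b) Let $x_\varepsilon$ maximize the coercive concave function $\langle u,x\rangle-\|\operatorname{soft}(Ax)\|^2/(2\varepsilon)$. The maximum is nonnegative, so $x_\varepsilon$ stays bounded and $\operatorname{soft}(Ax_\varepsilon)\to0$ as $\varepsilon\to0$. The function $\lambda_\varepsilon=\operatorname{soft}(Ax_\varepsilon)/\varepsilon$ satisfies $A^*\lambda_\varepsilon=u$ and $\langle|\lambda_\varepsilon|,y\rangle\le\langle u,x_\varepsilon\rangle$. By (3) it is bounded.

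Weak subsequential limits give $x\in K$ and $\lambda$ with $A^*\lambda=u$ and $\langle|\lambda|,y\rangle\le\langle u,x\rangle$. Conversely, $\langle u,x'\rangle=\langle\lambda,Ax'\rangle\le\langle|\lambda|,y\rangle$ for all $x'\in K$. ∎

## 3. Finite-dimensional reduction

For a closed subspace $V\subset\ell^2$, let $\mathcal F_V$ be the σ-field generated by $q$ and $WV$, and put $\Lambda_V=JV$. Call $V$ *admissible* if $J^*JV\subset V$ and all functions in $\Lambda_V$ are $\mathcal F_V$-measurable. Both $\{0\}$ and $\ell^2$ are admissible.

For admissible $V$, the family $W(V^\perp)$ is independent of $\mathcal F_V$, and $J(V^\perp)\perp\Lambda_V$. Hence $A^*\Lambda_V\subset\mathbb R\oplus V$.

Let $\mathcal C$ be either the *box* $\{z:|z|\le y\}$ or the *cone* $\{z:\sigma z\le0\}$. We use the same notation in $\mathbb R^m$. Adjoin an independent standard normal $H$. A triple $(w,r,\chi)$ is *feasible* if $w\in\mathbb R\oplus V$, $\chi$ is a function of $(\mathcal F_V,H)$, and
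$$z:=Aw+rH+\chi\in\mathcal C,\qquad \chi\perp\Lambda_V,\qquad\|\chi\|\le r.$$
The feasible pairs $(w,r)$ form a closed convex set $\mathcal R_{\mathcal C}(V)$.

Let $\Pi$ be the projection onto $\mathbb R\oplus V$. Then
$$(x,r)\in\mathcal R_{\mathcal C}(\ell^2)\ \Longrightarrow\ (\Pi x,r')\in\mathcal R_{\mathcal C}(V),\qquad r'^2=r^2+\|x-\Pi x\|^2.\tag{4}$$
To see this, write $W(x-\Pi x)+rH=r'H'$, with $H'$ standard normal and independent of $\mathcal F_V$. The function $J(x-\Pi x)+\chi$ is orthogonal to $\Lambda_V$ and has norm at most $r'$. Its conditional expectation given $(\mathcal F_V,H')$ is the required new $\chi$. In particular, (4) applies to $(x,0)$ for every $x\in K$.

We use Gordon's inequality [13, 14] in the following form. If $\tilde G$ is a standard Gaussian matrix, $g,g'$ are independent standard Gaussian vectors of the matching dimensions, and $E$ is closed, then
$$\mathbb P\{\exists(v,z)\in E:\tilde Gv=z\}\le2\,\mathbb P\big\{\exists(v,z)\in E:\big||v|g-z\big|\le|v||g'|\big\}.\tag{5}$$
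This is the Gaussian min–max theorem for $\min_{E}\max_{|\lambda|=1}\lambda^\top(\tilde Gv-z)$, with $E$ exhausted by compact sets.

**Lemma 3.** Let $V$ be admissible and finite-dimensional, let $O\supset\mathcal R_{\mathcal C}(V)$ be open, and let $M<\infty$. Whp, every $x\in\mathbb R^n$ with $|x|\le M$ and $A_nx\in\mathcal C$ satisfies
$$\Big(\Pi\iota^*x,\ \sqrt{|x|^2-\|\Pi\iota^*x\|^2}\Big)\in O .$$

*Proof.* Call $(\iota^*x,|x|)$ the profile of $x$. Profiles lie in $\{(x,N):\|x\|\le N\le M\}$, which is compact when $\mathcal H$ has its weak topology. The map $(x,N)\mapsto(\Pi x,\sqrt{N^2-\|\Pi x\|^2})$ is continuous. So it suffices to show that each point mapped outside $O$ has a neighborhood that whp contains no profile of a vector satisfying the constraint.

Fix such a point $(x,N)$, and put $r=\sqrt{N^2-\|x\|^2}$. By (4), $(x,r)\notin\mathcal R_{\mathcal C}(\ell^2)$. The weakly compact convex set $\{Ax+rH+\chi:\chi\perp\mathcal L,\ \|\chi\|\le r\}$ therefore misses $\mathcal C$. Separation gives a square-integrable $\lambda$ with
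$$h(\lambda):=\sup_{z\in\mathcal C}\langle\lambda,z\rangle<\langle\lambda,Ax+rH\rangle-r\operatorname{dist}(\lambda,\mathcal L).$$
For the box, $h(\lambda)=\langle|\lambda|,y\rangle$. For the cone, $\sigma\lambda\ge0$ and $h(\lambda)=0$.

Let $x^{(T)}$ be $x$ truncated after coordinate $e_T$, and put $r_T=\sqrt{N^2-\|x^{(T)}\|^2}$. Replace $\lambda$ by its conditional expectation given $(q,\omega_0,\dots,\omega_T,H)$. This does not increase $h$, and it converges to the original $\lambda$ as $T\to\infty$. So for some $T$ and $\eta>0$,
$$h(\lambda)+\eta\le\langle\lambda,Aw'+r'H\rangle-r'\operatorname{dist}\big(\lambda,\operatorname{span}(\phi_1,\dots,\phi_T)\big)\tag{6}$$
for all $(w',r')$ in a compact neighborhood $B$ of $(x^{(T)},r_T)$ in $\mathbb R^{T+2}\times[0,\infty)$.

The set $B$ defines a neighborhood of $(x,N)$. Vectors with profile in it have the form $\iota w'+v'$, where $v'\perp\xi,e_0^n,\dots,e_T^n$ and $(w',|v'|)\in B$. By Lemma 1(c) and (5), the probability that one of them satisfies the constraint is at most twice the probability that
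$$z=A_n\iota w'+r'P_Tg+\chi\in\mathcal C$$
for some $(w',r')\in B$ and some $\chi=P_T\chi$ with $\|\chi\|_n\le r'|g'|/\sqrt n$.

Evaluate $\lambda$ row by row, with $g$ in place of $H$. Membership in $\mathcal C$ gives $\langle\lambda^n,z\rangle_n\le h(\lambda)+o(1)$. On the other hand, $\langle\lambda^n,\chi\rangle_n\ge-\|P_T\lambda^n\|_n\|\chi\|_n$ and $|g'|/\sqrt n\to1$. So $\langle\lambda^n,z\rangle_n$ is at least the right side of (6) minus $o(1)$, uniformly on $B$. Whp these two bounds are incompatible. ∎

As a first application we recover the needle shape of the polytope found in [1].

**Lemma 4.** For $\alpha>2$ there is $b_\alpha<\infty$ such that whp $|v|\le b_\alpha(1-|s|)$ for all $(s,v)\in K_n$. The same bound holds on $K$. For large $\alpha$, $b_\alpha\le C_0/\alpha$ with an absolute constant $C_0\ge1$.

Consequently, whp every anchor $(s,v)$ with $|s|>b_\alpha|v|$ has the unique PhaseMax solution $\operatorname{sign}(s)\xi$.

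*Proof.* The function $\Psi(t)=\mathbb E(H-ty)_+^2$ is strictly decreasing, with $\Psi(0)=1/2$ and $\Psi(\infty)=0$. Let $t_\alpha>0$ solve $\alpha\Psi(t_\alpha)=1$. Since $\Psi(t)\ge\mathbb P(y\le1/t)\,\mathbb E(H-1)_+^2$, we have $t_\alpha\ge c\alpha$ for large $\alpha$.

Now $\mathcal R_{\rm cone}(\{0\})=\{(s,r):-s\ge t_\alpha r\}$. Lemma 3, applied to unit vectors, shows that whp $\sigma A_n(s,v)\le0$ implies $-s\ge t_\alpha|v|/2$. Apply this to $\pm x-\xi$ for $x\in K_n$, and take $b_\alpha=2/t_\alpha$. Lemma 2(a) transfers the bound to $K$. ∎

For a function $\lambda$, let $\lambda^\parallel$ be its projection onto $\Lambda_V$. Put $\lambda^\perp=\lambda-\lambda^\parallel$ and $\beta=\|\lambda^\perp\|$. A function $\lambda$ of $(\mathcal F_V,H)$ is a *certificate* for $u\in\mathbb R\oplus V$ if
$$\langle\lambda,Aw\rangle=\langle u,w\rangle\ \text{ for all }w\in\mathbb R\oplus V,\qquad \beta\le\langle\lambda,H\rangle .$$
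For a certificate and a feasible triple,
$$\langle u,w\rangle=\langle\lambda,z\rangle-r\big(\langle\lambda,H\rangle-\beta\big)-\big(r\beta+\langle\lambda^\perp,\chi\rangle\big).\tag{7}$$
Both subtracted terms are nonnegative.

**Lemma 5.** Let $V$ be admissible and finite-dimensional, and let $u\in\mathbb R\oplus V$. Some certificate satisfies $\langle|\lambda|,y\rangle=\operatorname{val}(u)$. This value is also the maximum of $\langle u,w\rangle$ over $\mathcal R_{\rm box}(V)$.

*Proof.* Take $\tilde\lambda$ from Lemma 2(b). If $\tilde\lambda\in\Lambda_V$, it is a certificate.

Otherwise $d=-J^*\tilde\lambda^\perp/\|\tilde\lambda^\perp\|$ is a unit vector orthogonal to $V$, and
$$0=\langle u,d\rangle=\langle\tilde\lambda,Wd\rangle-\|\tilde\lambda^\perp\|.$$
Identify $H$ with $Wd$. Then $\lambda=\mathbb E[\tilde\lambda\mid\mathcal F_V,H]$ is a certificate, and $\langle|\lambda|,y\rangle\le\operatorname{val}(u)$.

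In either case, (4) and (7) give $\operatorname{val}(u)\le\max_{\mathcal R_{\rm box}(V)}\langle u,w\rangle\le\langle|\lambda|,y\rangle$. ∎

## 4. Proof of Theorem 1 and the corollary

**The limiting anchor.** We find $x_0=(\rho,v_0)\in\mathcal H$ such that $V_0=\mathbb Rv_0$ is admissible and
$$\|v_0\|=\bar\rho,\qquad Jv_0=\bar\rho\psi_0,\qquad|x_0^n-\iota x_0|\to0,\tag{8}$$
where $H_0=Wv_0/\bar\rho$. In case (I), take $v_0=\bar\rho e_0$.

In case (S), the map $v\mapsto J^*[F\cdot(\rho q+Wv)]$ is a contraction because $\alpha\mathbb EF^2<1$. Let $v_0$ be its fixed point. Then $Jv_0=F\cdot(\rho q+Wv_0)$ and $J^*Jv_0=v_0$, so $V_0$ is admissible. Taking norms gives $\|v_0\|=\bar\rho$.

Moreover $\mathcal TAx_0=Jv_0$, and (1) gives
$$A^*\mathcal TAx_0=\big(\alpha\rho\,\mathbb E[Fy^2],\ (1+\alpha\mathbb EF)v_0\big)=(1+\alpha\mathbb EF)\,x_0 .$$
By Lemma 1, $\iota x_0$ is an approximate eigenvector of $D_n$ with this eigenvalue.

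To identify it with the top eigenvector, we bound the second eigenvalue. For $\theta>\max(0,\sup\mathcal T)$, put $f(\theta)=\theta+\alpha\mathbb E[\theta\mathcal T/(\theta-\mathcal T)]$. We have the pointwise inequality
$$\mathcal Tz^2\le\theta(z-g)^2+\frac{\theta\mathcal T}{\theta-\mathcal T}\,g^2 .$$
Together with (5), it gives $\langle G_nv,\mathcal TG_nv\rangle_n\le f(\theta)+o(1)$ for all unit $v$. By interlacing, the second eigenvalue of $D_n$ is at most $f(\theta)+o(1)$.

Now $f(1)=1+\alpha\mathbb EF$ and $f'(1)=1-\alpha\mathbb EF^2>0$. Taking $\theta$ slightly below $1$ gives a spectral gap, and (8) follows.

Write $H=H_1$ and $X_t=\sqrt{1-t^2}H+t\psi_0$. Every $\lambda$ with $\sigma\lambda\ge0$ and $\langle\lambda,Y\rangle=0$ satisfies
$$\langle\lambda,X_t\rangle\le\|\lambda\|\min_\tau\|(\sigma(X_t+\tau Y))_+\|\le\|\lambda\|\sqrt\Gamma.\tag{9}$$

**The case $\Gamma<1$.** Suppose that $\xi$ maximizes $\langle x_0,\cdot\rangle$ on $K$. Take $\lambda$ from Lemma 5. Then $\langle|\lambda|,y\rangle=\rho=\langle\lambda,q\rangle$, so $\lambda\neq0$ and $\sigma\lambda\ge0$. Also $\langle\lambda,H_0+\psi_0\rangle=\bar\rho$, so $\langle\lambda,Y\rangle=0$.

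The condition $\beta\le\langle\lambda,H\rangle$ gives $\|\lambda\|^2\le\langle\lambda,H\rangle^2+\langle\lambda,\psi_0\rangle^2$. Hence $\langle\lambda,X_t\rangle\ge\|\lambda\|$ for some $t$, contradicting (9).

So $\operatorname{val}(x_0)>\rho$. By Lemma 2(a), the PhaseMax value is at least $\operatorname{val}(x_0)-o(1)$. Its solutions therefore stay away from $\pm\xi$.

**The case $\Gamma>1$.** Fix a maximizing $t$. For $u\in\mathbb R\oplus V_0$ with coordinates $(u_1,u_2)$ near $(\rho,\bar\rho)$, put $Y_u=u_2q-u_1(H_0+\psi_0)$. Since $1+F>0$, the variable $\sigma Y_u$ takes both signs. So $\min_\tau\|(\sigma(X_t+\tau Y_u))_+\|$ is attained and continuous in $u$. It exceeds $1$ for $u$ near $x_0$.

At the minimizer let $\lambda=\sigma(\sigma(X_t+\tau Y_u))_+$. Then
$$\langle\lambda,Y_u\rangle=0,\qquad\langle\lambda,X_t\rangle=\|\lambda\|^2>\|\lambda\|.$$
Also $\langle\lambda,H\rangle\ge0$, because $\lambda$ is nondecreasing in $H$. Cauchy–Schwarz now gives $\beta<\langle\lambda,H\rangle$. Since $\langle\lambda,q\rangle>0$, a positive multiple of $\lambda$ is a certificate for $u$.

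Let $(w,r)\in\mathcal R_{\rm cone}(V_0)$. By (7), $\langle u,w\rangle\le0$ for all $u$ near $x_0$, with strict inequality if $r>0$. Hence $\langle x_0,w\rangle<0$ unless $(w,r)=0$.

By compactness, Lemma 3 and (8), whp every unit $x$ with $\sigma A_nx\le0$ has $\langle x_0^n,x\rangle<0$. Every $x\in K_n-\xi$ satisfies $\sigma A_nx\le0$. Thus $\xi$ is the unique maximizer. ∎

**Proof of the corollary.** Gaussian integration gives
$$\mathbb EF=0,\qquad \mathbb E[Fy]=\sqrt{\tfrac2\pi}\,\tfrac{2-\sqrt2}{\alpha},\qquad\mathbb E[Fy^2]=\tfrac1\alpha,$$
$$\mathbb EF^2=\tfrac4{\alpha^2}\big(\tfrac2{\sqrt3}-1\big),\qquad\mathbb E[F^2y^2]=\tfrac8{3\sqrt3\,\alpha^2}.$$
So (1) holds, and $Q=\frac{3\sqrt3}8(\alpha+4)-3$. Take
$$\lambda=\sigma\Big(\sigma\big(\sqrt{1-b^2}H+bH_0\big)\Big)_+,\qquad b=\frac{2}{\pi\sqrt Q}\Big(1-(2-\sqrt2)\frac Q\alpha\Big).$$
Then
$$\frac{\langle\lambda,Y\rangle}{\alpha}=\frac{\bar\rho}{\sqrt{2\pi}}\mathbb E[y(1-QF)]-\frac{b\rho}2=0,\qquad\frac{\langle\lambda,H\rangle^2}{\|\lambda\|^2}=\frac{\alpha(1-b^2)}2 .$$
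The number $b$ is positive and decreasing in $\alpha$. At $\alpha=2.45$, we have $b^2<0.175<1-2/\alpha$. Hence (9) gives $\Gamma>1$ for all $\alpha\ge2.45$. ∎

## 5. Proof of Theorem 2

**Proposition 6.** Let $V$ be admissible and finite-dimensional, and let $u\in\mathbb R\oplus V$. Assume:

(a) every $\lambda\in\Lambda_V$ with $A^*\lambda=u$ has $\mu(\lambda\ne0)>1$;

(b) the only $w\in\mathbb R\oplus V$ with $\mu(|Aw|=y)>1$ are $\pm\xi$.

Then $\langle u,w\rangle$ has a unique maximizing feasible triple $(w,r,\chi)$ for the box. Let $x$ maximize $\langle u,\cdot\rangle$ on $K$, and let $\lambda$ be the certificate of Lemma 5.

1. If $r=0$, then $x=w=\pm\xi$.
2. If $r>0$, then $x=w+rd$ for a unit vector $d\perp V$, and $V\oplus\mathbb Rd$ is admissible. With $H=Wd$ we have $\chi=rJd$, $\beta>0$, $A^*\lambda=u$, and
$$\lambda=\lambda^\parallel-\beta Jd=\frac\beta r\operatorname{soft}(a+rH),\qquad a=Aw+\frac r\beta\lambda^\parallel.\tag{10}$$
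The set $S=\{\lambda\ne0\}$ has $\mu(S)=1$, and $Ax=a+rH$ off $S$.
3. If $|u^n-\iota u|\to0$, then all PhaseMax solutions with anchor $u^n$ are within $o(1)$ of $\iota x$.

*Proof.* By (7), every optimal triple satisfies
$$\lambda z=|\lambda|y,\qquad r(\langle\lambda,H\rangle-\beta)=0,\qquad\langle\lambda^\perp,\chi\rangle=-r\beta.\tag{11}$$
If $\beta=0$, then $\lambda\in\Lambda_V$ and $A^*\lambda=u$. In that case $S\in\mathcal F_V$, and $\mu(S)>1$ by (a).

*Suppose some optimal triple has $r>0$.* If $\beta=0$, then $\chi+rH$ is $\mathcal F_V$-measurable on $S$. This gives $\|\chi\|^2\ge r^2\mu(S)>r^2$, which is impossible. So $\beta>0$, and (11) gives $\chi=-(r/\beta)\lambda^\perp$.

Thus $z+(r/\beta)\lambda=a+rH$. Together with $|z|\le y$ and $\lambda z=|\lambda|y$, this gives the soft-threshold formula in (10). Gaussian integration by parts gives $\beta=\langle\lambda,H\rangle=\beta\mu(S)$, so $\mu(S)=1$.

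Any other optimal triple has $\chi'=-(r'/\beta)\lambda^\perp$. On $S$, therefore,
$$A(r'w-rw')=r'z-rz'=(r'-r)\,y\operatorname{sign}\lambda.$$
The left side is $\mathcal F_V$-measurable, while $\lambda$ takes each sign with positive conditional probability. So $r'=r$ and $A(w-w')=0$, which proves uniqueness.

By (4), $x=w+rd$ with $d\perp V$ a unit vector, and $\chi=\mathbb E[rJd\mid\mathcal F_V,Wd]$. Since $\|\chi\|=r$, we get $\chi=rJd$ and $J^*Jd=d$. Hence $V'=V\oplus\mathbb Rd$ is admissible and $\lambda\in\Lambda_{V'}$. The vector $A^*\lambda$ lies in $\mathbb R\oplus V'$, and $\langle\lambda,Gd\rangle=\langle\lambda,H\rangle-\beta=0$. So $A^*\lambda=u$.

*Suppose all optimal triples have $r=0$.* Take one, and put $U=\{|Aw|=y\}\in\mathcal F_V$. By (11), $S\subset U$. We claim that $\mu(U)>1$. This is already known if $\beta=0$.

If $\beta>0$, let $\lambda^\circ=\lambda-\mathbb E[\lambda\mid\mathcal F_V]$. Then $\|\lambda^\circ\|\le\beta$, and
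$$\beta\le\langle\lambda^\circ,H1_U\rangle\le\beta\sqrt{\mu(U)}.$$
If $\mu(U)\le1$, equality forces $\lambda^\circ=\beta H1_U$. Then $\lambda$ changes sign with $H$, contradicting $\lambda Aw=|\lambda|y$.

The claim and (b) give $w=\pm\xi$. The optimal set is convex, so it is a single point. By (4), $x=w$.

*Convergence.* By Lemma 2(a), choose $\tilde x^n\in K_n$ with $|\tilde x^n-\iota x|\to0$. Let $x^n$ be any PhaseMax solution. The three vectors $x^n$, $\tilde x^n$ and $(x^n+\tilde x^n)/2$ lie in $K_n$. Each has inner product at least $\operatorname{val}(u)-o(1)$ with $\iota u$.

By Lemma 3 and the uniqueness of $(w,r)$, all three norms tend to $(\|w\|^2+r^2)^{1/2}$. The parallelogram law gives $|x^n-\tilde x^n|\to0$. ∎

To prove Theorem 2, apply Proposition 6 repeatedly, starting from (8). Denote the objects produced at step $j$ by $x_j=(s_j,v_j)$ and $r_j,d_j,\lambda_j,\beta_j,a_j,S_j$. Put $d_0=v_0/\bar\rho$ and
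$$H_j=Wd_j,\qquad\psi_j=Jd_j,\qquad V_k=\operatorname{span}(d_0,\dots,d_k)=\operatorname{span}(v_0,\dots,v_k).$$
In these coordinates, the reduced program for $V_k$ is exactly (2). It remains to check (a) and (b) for $(V_k,x_k)$.

For (a) at $k=0$, case (I) is vacuous. In case (S), $\lambda$ must be a nonzero multiple of $\psi_0$, whose support has measure $\alpha\mathbb P(F\ne0)>1$. For $k\ge1$,
$$A^*\Lambda_{V_k}=A^*\Lambda_{V_{k-1}}+\mathbb Rx_{k-1}\subset\mathbb R\oplus V_{k-1}.$$
This space does not contain $x_k$, because $r_k>0$. So (a) is again vacuous.

For (b), let $w=(s,\sum_{i\le j}c_iv_i)$ with $c_j\ne0$. Suppose $j\ge1$. Off $S_j$, the function $Aw$ equals $c_jr_jH_j$ plus an $\mathcal F_{V_{j-1}}$-measurable function. So $\{|Aw|=y\}\subset S_j$ up to a null set, and it has measure at most $1$. If $j=0$, then $Aw$ has a density given $q$, since $1+F>0$, and the set is null. Finally, if $w=(s,0)$, the set is null unless $|s|=1$.

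Part 3 gives $|x_k^n-\iota x_k|\to0$ by induction, and hence convergence of the Gram matrices. The last assertion of the theorem follows from Lemma 4. ∎

## 6. Proof of Theorem 3

Assume (I), with $\alpha$ large.

**Rescaling.** Multiply $q$, $y$, all $\ell^2$-components and all $\lambda_j$ by $\alpha$. Scale the anchor so that its new $\ell^2$-component has norm $r_0=1$. Then $s_0=\rho/(\alpha\bar\rho)$.

Under $\mu$, the new $q$ has density $\varphi(t/\alpha)$, where $\varphi$ is the standard normal density. So for $f\ge0$,
$$\int f(q,\omega)\,d\mu\le\int_{\mathbb R}\mathbb Ef(t,\omega)\,dt.\tag{12}$$
This bound is what makes the estimates below uniform in $\alpha$.

Formula (10) keeps its form. Put $p_j=\alpha^2s_j$. Step $j$ maximizes $p_{j-1}s+\langle v_{j-1},v\rangle$. Whenever $r_j>0$, the dual equation reads
$$\langle\lambda_j,q\rangle=p_{j-1},\qquad G^*\lambda_j=v_{j-1}.\tag{13}$$
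Lemma 4 gives $\|v_j\|\le C_0(1-|s_j|)$ for $j\ge1$. With Theorem 2, it also shows that $|p_j|>C_0^2$ implies $x_i^n=\pm\xi$ for all $i>j$, whp.

**Proposition 7.** Fix $k\ge1$ and $\delta\in(0,1)$. Suppose that $|p_j|\le C_0^2$ for $0\le j<k$, and that $|s_j|\le1-\delta$ for $1\le j\le k$. If $\alpha$ is large enough in terms of $k$ and $\delta$, then
$$c\alpha^2s_{j-1}\le s_j\le C\alpha^2s_{j-1}\qquad(1\le j\le k).$$
Here and in the proof, the positive constants $c,C$ depend only on $k$ and $\delta$.

*Proof.* Since $|s_j|<1$, all of $r_1,\dots,r_k$ are positive. Write $\mathcal F_j=\mathcal F_{V_j}$ and $\bar v_j=v_j-r_jd_j$. As $\psi_0=0$, we have $\Lambda_{V_j}=\operatorname{span}(\lambda_1,\dots,\lambda_j)$. Formula (10) becomes
$$\lambda_j=\frac{\beta_j}{r_j}\operatorname{soft}(s_jq+Wv_j+\gamma_j),\qquad\gamma_j=J\bar v_j+\frac{r_j}{\beta_j}\lambda_j^\parallel\in\Lambda_{V_{j-1}}.\tag{14}$$

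**Step 1: localization.** Let $N=|(H_0,\dots,H_k)|$ and $E=\{y\le C_0N/\delta\}$. Off $E$, we have $|sq+Wv_j|\le y$ whenever $|s|\le1-\delta$. By (14) and induction, all $\lambda_j$ and $\psi_j$ vanish off $E$. By (12),
$$\int_E(1+N+y)^2\,d\mu\le C.\tag{15}$$

**Step 2: $\|\lambda_j\|\le C$.** By (11) and (13),
$$\langle|\lambda_j|,y\rangle=p_{j-1}s_j+\langle v_{j-1},v_j\rangle\le2C_0^2 .$$
Also $\|\lambda_j\|=\|J^*\lambda_j\|\le C_0+\|W^*\lambda_j\|$.

Write $\|W^*\lambda_j\|=\langle\lambda_j,Z\rangle$, where $Z$ is standard normal and independent of $q$. By (12), $\|(|Z|-5y)_+\|^2\le\frac2{15}\mathbb E|Z|^3<\frac14$. Hence
$$\|W^*\lambda_j\|\le\tfrac12\|\lambda_j\|+5\langle|\lambda_j|,y\rangle,$$
and the bound follows.

**Step 3: $\beta_j\ge c$ and $r_j\ge c$.** We induct on $j$, assuming $r_0,\dots,r_{j-1}\ge c$.

By (13), $Gd_{j-1}$ is orthogonal to $\lambda_1,\dots,\lambda_{j-1}$. Therefore, using (15),
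$$r_{j-1}=\langle\lambda_j,Gd_{j-1}\rangle=-\beta_j\langle\psi_j,H_{j-1}+\psi_{j-1}\rangle\le C\beta_j .$$
So $\beta_j\ge c$, and $\|\lambda_j\|/\beta_j\le C$.

To bound $r=r_j$ from below, we may assume $r\le1/8$. We compare two estimates for the measure of the nearly active constraints.

*Lower estimate.* Let $B_L=\{y\le L,\ ||a_j|-y|\le Lr\}\in\mathcal F_{j-1}$. On $\{|a_j|-y>Lr\}$, Jensen's inequality and (10) give $\mathbb E[(\lambda_j/\beta_j)^2\mid\mathcal F_{j-1}]\ge L^2$. So that set has measure at most $C/L^2$. The rest of $S_j\setminus B_L$ lies in $E\cap\{\max(y,|H_j|)>L\}$. By (15),
$$\mu(S_j\setminus B_L)\le C/L^2 .$$

Since $\mu(S_j)=1$, we can choose a constant $L_0$ with $\mu(B_{L_0})\ge1/2$. Also $\mu(y<r)\le1/4$. On $B_{L_0}\cap\{y\ge r\}$, the values of $H_j$ for which $\lambda_j=0$ include an interval of length $2$ inside $[-L_0-2,L_0+2]$. Hence $\mu(B_{L_0}\setminus S_j)\ge3\eta$ for a constant $\eta>0$.

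It follows that $\mu(B_L)\ge1+2\eta$ for every sufficiently large constant $L$. By (10), $\|a_j-(s_jq+G\bar v_j)\|\le Cr$. Enlarging $L$ and applying Chebyshev's inequality gives
$$\mu\big\{y\le L,\ \big||s_jq+G\bar v_j|-y\big|\le2Lr\big\}\ge1+\eta.\tag{16}$$

*Upper estimate.* Put $V_{-1}=\{0\}$. We claim that, for $-1\le i\le j-1$ and all $L,\eta>0$, there is $\varepsilon=\varepsilon(k,\delta,L,\eta)>0$ such that
$$\mu\big\{y\le L,\ \big||sq+Gv|-y\big|\le\varepsilon\big\}<1+\eta\quad\text{for all }|s|\le1-\delta,\ v\in V_i.\tag{17}$$
For $i=-1$ the set has measure at most $2\varepsilon/\delta$.

For $i\ge0$, let $\varepsilon'$ work for $(i-1,L,\eta/2)$. Write $v=v'+tv_i$ with $v'\in V_{i-1}$. By (12), $\|1_{y\le L}Gv_i\|\le C_0(\sqrt{2L}+1)$. So there is a constant $t_0>0$ such that, when $|t|\le t_0$, we have $|tGv_i|\le\varepsilon'/2$ on $\{y\le L\}$ outside a set of measure $\eta/2$. For these $t$, any $\varepsilon\le\varepsilon'/2$ works.

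Now let $|t|>t_0$, and put $S_0=\emptyset$. Off $S_i$, the function $sq+Gv$ equals $tr_iH_i$ plus an $\mathcal F_{i-1}$-measurable function. The measure in (17) is therefore at most
$$\mu(S_i)+\frac{8L\varepsilon}{t_0r_i}.$$
Since $\mu(S_i)\le1$ and $r_i\ge c$, a small $\varepsilon$ proves the claim.

Comparing (16) and (17) gives $2Lr_j>\varepsilon$. This completes the induction.

**Step 4: amplification.** The matrix expressing $\lambda_1,\dots,\lambda_k$ in the orthonormal basis $\psi_1,\dots,\psi_k$ is triangular. Its entries are bounded, and its diagonal entries $-\beta_j$ are bounded away from zero. Since $\|\gamma_j\|\le C$, we have $\gamma_j=\sum_{i<j}b_{ji}\lambda_i$ with $|b_{ji}|\le C$. Also $c\le\beta_j/r_j\le C$.

Keep these coefficients and the $v_j$ fixed. For $t\in[-1+\delta,1-\delta]^k$, define recursively
$$\lambda_j(t)=\frac{\beta_j}{r_j}\operatorname{soft}\Big(t_jq+Wv_j+\sum_{i<j}b_{ji}\lambda_i(t)\Big),\qquad\Phi_j(t)=\langle\lambda_j(t),q\rangle.$$
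The function $\Phi_j$ depends only on $t_1,\dots,t_j$ and has four properties.

- $\Phi_j(s_1,\dots,s_j)=\alpha^2s_{j-1}$, by (13) and (14).
- $\Phi_j(0)=0$, because $\lambda_j(0)$ depends on $q$ only through $|q|$.
- $\Phi_j$ is $C$-Lipschitz, by (15), because $\lambda_j(t)$ is $Cy1_E$-Lipschitz in $t$.
- $\partial_{t_j}\Phi_j=(\beta_j/r_j)\int y^2\,1_{\{\lambda_j(t)\ne0\}}\,d\mu\ge c$.

For the last property, restrict the integral to $\{1/2\le y\le1\}$, which has measure at least $\varphi(1)$. The argument of soft is $r_jH_j$ plus an $\mathcal F_{j-1}$-measurable function. On this set, $\lambda_j(t)\ne0$ therefore has conditional probability at least $\mathbb P(r_jH_j>1)\ge c$.

Together these properties give
$$\alpha^2s_{j-1}=\theta_js_j+O\Big(\max_{1\le i<j}|s_i|\Big),\qquad\theta_j\in[c,C],$$
with no error term when $j=1$. For large $\alpha$, induction now gives $0<s_0\le s_1\le\dots\le s_k$ and the asserted bounds. ∎

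**Recovery.** Suppose $|p_j|\le C_0^2$ for every $j\le k-1$ reached by the recursion. For large $\alpha$ this gives $|s_j|\le1/2$, so the recursion has not stopped by step $k-1$. Proposition 7, applied to $k-1$ steps, gives
$$p_{k-1}\ge c\alpha^{2k-2}p_0\ge c\alpha^{2k-1}\rho .$$
For $k=1$ this is immediate. If $\rho\ge C_k\alpha^{-(2k-1)}$ with $C_k$ large, we have a contradiction. So $|p_j|>C_0^2$ for some $j\le k-1$, and $x_k^n=\pm\xi$ whp.

**Failure.** We first bound the optimal values from below. Use the inner product $[x,x']=\alpha^2ss'+\langle v,v'\rangle$, so that step $j+1$ has value $[x_j,x_{j+1}]$.

At the first step, take $w=(0,d_0/4)$, $r=1/4$ and $\chi=-\operatorname{soft}((H_0+H)/4)$. This triple is feasible, since (12) gives $\|\chi\|^2\le\frac23\mathbb E|(H_0+H)/4|^3<1/16$. So $[x_0,x_1]\ge1/4$. For small $\rho$ we have $[x_0,x_0]=\bar\rho^{-2}\le4$, and hence $[x_1,x_1]\ge1/64$.

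For $j\ge1$, the point $x_j$ is feasible, so $[x_j,x_{j+1}]\ge[x_j,x_j]$. By Cauchy–Schwarz these norms are nondecreasing. Thus at every step
$$\tfrac1{64}\le[x_j,x_{j+1}]\le|p_j|+C_0^2(1-|s_{j+1}|).$$
Consequently $|p_j|\le1/128$ implies $|s_{j+1}|\le1-\delta$, where $\delta=1/(128C_0^2)$.

Let $\rho\le c_k\alpha^{-(2k-1)}$ with $c_k$ small. Then $p_0\le1/128$. Suppose $1\le j\le k-1$ and $|p_0|,\dots,|p_{j-1}|\le1/128$. Proposition 7 applies to the first $j$ steps and gives
$$0<p_j\le C\alpha^{2j+1}\rho\le1/128 .$$
By induction $|s_k|\le1-\delta$. By Theorem 2, whp $x_k^n$ is at distance at least $\delta/2$ from $\pm\xi$. ∎
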